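\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\bar{\mathcal{G}}}
\newcommand{\Str}{\operatorname{Str}}

\title[Stable characteristic classes via two homotopies]
{Stable Characteristic Classes of Homological Vector Fields via Two Homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homological vector field $Q$ and a symmetric connection on a
supermanifold give rise to universal $Q$-invariant tensors, whose
cohomology classes are called stable characteristic classes. Mosman
and Sharapov proved that these are generated by $[Q]$ and two infinite
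series. We give a short proof of their theorem. Erasing a bivalent
vertex of a graph is a homotopy that removes all the curvature except
$\nabla_Q^2$. What is left is a free associative algebra and its space
of traces, whose cohomology is read off after one change of
generators. No spectral sequence and no earlier computation of
cohomology is used.
\end{abstract}

\maketitle

\section{Introduction}

The square of an odd vector field $Q$ on a supermanifold $M$ is again
a vector field. When it vanishes, $Q$ is called \textit{homological}
and $(M,Q)$ is a \textit{$Q$-manifold}. Lie algebroids,
$L_\infty$-algebras and BRST complexes are all of this form. The Lie
derivative $\delta=L_Q$ is then a differential on tensor fields, and
its cohomology $H(M,Q)$ carries tensor products and contractions.

Choose a symmetric connection $\nabla$ with curvature $R$. A
\textit{concomitant} is a tensor polynomial in $Q$, $R$ and their
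covariant derivatives. A concomitant that is $\delta$-closed for all
$(M,Q,\nabla)$ defines a \textit{stable characteristic class}; the
precise definition, recalled in Section~\ref{sec:graph}, uses a graph
complex. Such classes were introduced in \cite{LS}, and those that
survive on flat manifolds were found in \cite{LMS}. Mosman and
Sharapov \cite{MS} completed the classification. With $Q_2=L_Q\nabla$
and $[X]=Q_2(X,\cdot)$, their theorem says that every stable class is
obtained by tensor products, permutations of indices and linear
combinations from
\begin{equation}\label{BC}
Q,\qquad B_n(X_1,\dots,X_n)=[X_1]\cdots[X_n],\qquad C_n=\Str B_n
\qquad(n\ge1).
\end{equation}

The proof in \cite{MS}, which is the only one we know, splits the
connected graphs other than $Q$ into three subcomplexes. The first is
acyclic by \cite{LMS}. The second is computed by Fuks' theorem on the
stable cohomology of formal vector fields \cite{Fu1}. The third is
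shown to be acyclic by a spectral sequence, a homotopy for its zeroth
differential, and a case analysis showing that the associated
Laplacian is invertible.

In this paper we replace all three by two homotopy formulas, each
valid for the full differential. The first is
$\partial\iota+\iota\partial=w$, where $\iota$ erases a vertex
$\nabla Q$ and $w$ is a weight that is positive on every curvature
vertex except $\nabla_Q^2$. The second comes from a pairing of the
generators of a free associative algebra. It treats trees and wheels
together, with or without bivalent vertices, and produces the basis
(\ref{BC}) directly. In particular, the results quoted in \cite{MS}
from \cite{Fu1} and \cite{LMS} are proved along the way. The whole
computation is in Section~\ref{sec:cohom}; Sections~\ref{sec:basis}
and~\ref{sec:graph} only set up the complex.

Both homotopies have precedents. The first is a graphical version of
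Cartan's formula for the Euler field, a standard tool in Gelfand--Fuks
cohomology \cite{Fu2}. The homotopy of \cite{MS} also removes bivalent
vertices, from strings selected by their parity and the colours of
their ends. In the second we read a graph along a path or a cycle, as
is done in the spectral sequence arguments of
\cite[Appendix~A]{BW} and \cite[\S4.1]{Me}. The algebra of trees with
a marked input and its commutator quotient are standard in the theory
of wheeled operads; see Dotsenko \cite{Do}, who derives Fuks' theorem
in that setting. Splitting off pairs of generators $u,\partial u$ is
familiar from minimal models \cite{Su}. Our contribution is the weight
identity, and the observation that a single pairing then disposes of
everything else.

\subsection*{Conventions and notation}
A tensor of type $(1,n)$ is viewed as an $n$-linear operation on
vector fields, and $K\circ_jK'$ is the substitution of $K'$ into the
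$j$th input of $K$. Formulas are written for even arguments, and
components of tensors are multiplied in the order written; the sign
rule supplies the rest. Commutators are graded, and $\Str$ is the
supertrace. Our signs differ from those of \cite{MS} only through the
order of factors and the signs of generators.

\section{The Kapranov--Jany\v{s}ka--Markl basis of concomitants}
\label{sec:basis}

Let $R(X,Y,Z)=([\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]})X$, and introduce an
odd and an even endomorphism
\[
\Lambda X=\nabla_XQ,\qquad \Omega X=\nabla_Q^2X=\tfrac12R(X,Q,Q).
\]
The equation $Q^2=0$ reads $\Lambda Q=0$. On vector fields
$\nabla_Q=\delta+\Lambda$, and squaring this gives the second of the
equations
\begin{equation}\label{dL}
\delta Q=0,\qquad \delta\Lambda=\Omega-\Lambda^2 .
\end{equation}

For the higher derivatives of $Q$ we use Kapranov's construction
\cite{Ka}, carried over to $Q$-manifolds in \cite{SSX}. Pull back the
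field $(Q,Q)$ by the formal exponential map $TM\to M\times M$. The
result projects to $Q$ and agrees with the tangent lift $\widehat Q$
to first order in the fibre coordinates $y$. It therefore has the form
\[
\widehat Q+\sum_{n\ge2}\frac1{n!}\,Q_n^i(y,\dots,y)\frac{\partial}{\partial y^i}.
\]
The $Q_n$ are odd symmetric concomitants, equal to $\nabla^nQ$ modulo
curvature terms, and $Q_2=L_Q\nabla$. Since the field above squares to
zero,
\begin{equation}\label{dQ}
(\delta Q_n)(X_1,\dots,X_n)=
\sum_{\substack{I\sqcup J=\{1,\dots,n\}\\ |I|\ge1,\ |J|\ge2}}
Q_{|I|+1}\bigl(X_I,Q_{|J|}(X_J)\bigr).
\end{equation}
In particular, $\delta Q_2=0$. (In \cite{MS} the $Q_n$ are introduced
by a formula of Losik, which gives the same $Q_2$. Only equation
(\ref{dQ}) enters the definition of the graph complex.)

For the curvature we use the generators of Jany\v{s}ka and Markl
\cite[Theorems~C--E]{JM}, as in \cite{MS}. These are even tensors
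$R_n(\dots,W,X,Y,Z)$ of type $(1,n)$, $n\ge3$, with the following
properties:
\begin{itemize}
\item[(S1)] $R_n$ is skew in $Y,Z$;
\item[(S2)] its cyclic sum over $X,Y,Z$ vanishes;
\item[(S3)] for $n\ge4$, its cyclic sum over $W,Y,Z$ vanishes;
\item[(S4)] it is symmetric in the first $n-3$ arguments.
\end{itemize}
Here $R_3=R$, and $R_n$ differs from $\nabla^{n-3}R$ by compositions
of lower $R_k$. (Traces are not needed, as none occur in the Bianchi
and Ricci identities.) The $R_n$ generate the concomitants of
$\nabla$, and (S1)--(S4) generate the relations among them that hold
in all dimensions. Thus $\nabla R_n$ is a well-defined linear
combination of compositions of the $R_k$, and the usual formula for a
Lie derivative gives
\begin{equation}\label{dR}
\delta R_n=\nabla_QR_n+\sum_{j=1}^nR_n\circ_j\Lambda-\Lambda\circ R_n .
\end{equation}
The first term is composed of tensors $R_k$ and one copy of $Q$; it
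contains no $\Lambda$.

\section{The graph complex}\label{sec:graph}

We recall the complex of \cite{MS}. Draw $Q,\Lambda,Q_2,Q_3,\dots$ as
\textit{black} vertices and $R_3,R_4,\dots$ as \textit{white}
vertices. Each vertex has one output, and one input for each argument.
A \textit{graph} is a nonempty finite set of vertices in which some
outputs are joined to inputs. The remaining inputs and outputs are
numbered and called \textit{legs}. An edge from $Q$ to a black vertex
is forbidden, because the derivatives of $Q^2=0$ express such a
contraction through the others.

The space $\G$ is spanned over $\mathbb R$ by graphs with ordered
black vertices. Reordering the black vertices multiplies a graph by
the sign of the permutation. Black vertices are symmetric in their
inputs, and white vertices obey (S1)--(S4). The \textit{degree} is the
number of black vertices.

An odd \textit{derivation} is specified by its values on vertices. It
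acts on a graph by replacing one vertex at a time, after moving that
vertex to the front of the ordering. The differential $\partial$ is
the odd derivation given by (\ref{dL})--(\ref{dR}), with all terms
containing $\Lambda Q$ discarded. The equation $\partial^2=0$ is the
usual $L_\infty$ cancellation on $Q_n$, the Bianchi identity on
$\Lambda$, and the Ricci identity on $R_n$. Evaluating a graph on
$(M,Q,\nabla)$ gives a cochain map $\phi$ from $(\G,\partial)$ to the
concomitants.

\begin{definition}[\cite{MS}]
A stable characteristic class is the $\delta$-cohomology class of
$\phi(z)$, where $z\in\G$ is a cocycle. It is primitive if $z$ lies in
the subcomplex $\Gc$ of connected graphs.
\end{definition}

The differential acts on each connected component separately. By the
K\"unneth formula, $H(\G)$ is freely generated by $H(\Gc)$ under
graded commutative disjoint union and renumbering of legs. It remains
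to compute $H(\Gc)$. Since every vertex has one output, a connected
graph is either a \textit{tree}, with one outgoing leg, or a
\textit{wheel}, that is, an oriented cycle with trees attached.

\section{The cohomology of the connected graph complex}\label{sec:cohom}

A white vertex together with the vertices $Q$ attached to it will be
called a \textit{block}. If $m$ of its inputs are not occupied by $Q$,
the block has \textit{weight} $m-1$. The weight $w(\Gamma)$ of a graph
is the sum of the weights of its blocks. Every connected graph other
than $Q$ is glued from blocks and the vertices
$\Lambda,Q_2,Q_3,\dots$, and every way of gluing these is allowed.

\begin{lemma}\label{lem:block}
A nonzero block has positive weight unless it is a multiple of
$\Omega$.
\end{lemma}

\begin{proof}
Filling inputs with the odd vertex $Q$ antisymmetrizes them. By (S2),
at most two of the last three inputs are filled. If two are, (S1) and
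(S2) let us take them to be $Y,Z$, at the cost of a numerical factor.
For $n=3$ this gives a multiple of $\Omega$, and $\Omega\neq0$ because
$R$ is already skew in $Y,Z$. For $n\ge4$, (S4) allows at most one $Q$
among the first $n-3$ inputs, and we may put it at $W$. Filling
$W,Y,Z$ gives zero by (S3). So at most two inputs are filled, as was
noted in \cite{MS}, and the weight is at least $n-3>0$.
\end{proof}

Hence
\begin{equation}\label{split}
\Gc=\mathbb RQ\oplus\Gc_+\oplus\Gc_0,
\end{equation}
where $\Gc_+$ is spanned by the connected graphs of positive weight,
and $\Gc_0$ by all trees and wheels made of
$\Lambda,\Omega,Q_2,Q_3,\dots$.

\subsection{The cohomology of $\Gc_+$}
Let $\iota$ be the odd derivation that replaces $\Lambda$ by a plain
edge and kills all other vertices. In this subsection only, we admit
the two graphs without vertices, $\iota\Lambda$ and
$\iota\Str\Lambda$, and let $\partial$, $\iota$ and $w$ vanish on
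them.

\begin{prop}\label{prop:weight}
Every connected graph $\Gamma$ satisfies
\begin{equation}\label{cartan}
(\partial\iota+\iota\partial)\,\Gamma=w(\Gamma)\,\Gamma .
\end{equation}
Consequently, (\ref{split}) is a direct sum of complexes and $\Gc_+$
is acyclic.
\end{prop}

\begin{proof}
The anticommutator of two odd derivations is an even derivation, so it
is enough to check (\ref{cartan}) on black vertices and on blocks. On
each of these $\partial\iota=0$. Clearly $\iota\partial Q=0$ and
$\iota\partial Q_n=0$, while
\[
\iota\partial\Lambda=\iota(\Omega-\Lambda^2)=-\Lambda+\Lambda=0 .
\]
Let $K$ be a block with $m$ unoccupied inputs. Since $\partial Q=0$
and terms with $\Lambda Q$ are discarded, (\ref{dR}) gives
\[
\partial K=(\text{terms without }\Lambda)
+\sum_{j=1}^mK\circ_j\Lambda-\Lambda\circ K ,
\]
where the new vertex $\Lambda$ is placed first in the ordering. Hence
$\iota\partial K=(m-1)K$, which proves (\ref{cartan}).

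As $\partial$ commutes with $\partial\iota+\iota\partial$, it
preserves the weight. A cocycle $z$ of weight $w>0$ equals
$\partial(\iota z/w)$.
\end{proof}

\subsection{The cohomology of $\Gc_0$}
From now on $\Omega$ is treated as a single vertex of degree~$2$. We
label incoming legs by even variables $X_1,X_2,\dots$ and allow labels
to repeat. Since $\partial$ does not change labels, the graphs with
$n$ numbered incoming legs form a direct summand, namely the part
multilinear in $X_1,\dots,X_n$. We write $t,t_1,t_2,\dots$ for
labelled trees made of $\Lambda,\Omega,Q_2,Q_3,\dots$, bare variables
included. According to its root, such a tree has exactly one of the
forms
\begin{equation}\label{roots}
X_i,\qquad \Lambda t,\qquad \Omega t,\qquad Q_k(t_1,\dots,t_k)\quad(k\ge2).
\end{equation}

Let $E$ be the span of trees with at least one vertex in which one
incoming leg is marked instead of labelled. Substitution into the
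marked leg makes $E$ a differential associative algebra without unit.
Following the path from the output to the marked leg, we write each
such tree uniquely as a word in the \textit{letters}
\[
\Lambda,\qquad\Omega,\qquad
[t_1,\dots,t_k]=Q_{k+1}(t_1,\dots,t_k,\cdot)\quad(k\ge1),
\]
the bracket being multilinear and graded symmetric. Thus
$E=\bigoplus_{r\ge1}L^{\otimes r}$, where $L$ is the span of the
letters. In the same way a wheel, read along its cycle, is a word up
to signed rotation. So the complex of wheels is $E/[E,E]$.

By (\ref{roots}), the letters other than $[X_i]$ come in pairs:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
u   &\ \Lambda\ &\ [\Lambda t]\ &\ [t_1,\dots,t_k]\\ \hline
u^+ &\ \Omega\  &\ -[\Omega t]\ &\ [Q_k(t_1,\dots,t_k)]
\end{array}
\qquad(k\ge2).
\]
That is, $L=Z\oplus U\oplus U^+$, where $Z$ is spanned by the $[X_i]$,
the spaces $U$ and $U^+$ are spanned by the two rows, and
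$u\mapsto u^+$ is an isomorphism of degree one.

\begin{lemma}\label{lem:free}
The differential is injective on $U$, and the algebra $E$ is freely
generated by $Z\oplus U\oplus\partial U$.
\end{lemma}

\begin{proof}
Equations (\ref{dL}) and (\ref{dQ}) give
\begin{align*}
\partial\Lambda&=\Omega-\Lambda^2,\\
\partial[\Lambda t]&=-[\Omega t]+[\Lambda(\Lambda t+\partial t)],\\
\partial[t_1,\dots,t_k]&=[Q_k(t_1,\dots,t_k)]
 +\sum_i\pm[t_1,\dots,\partial t_i,\dots,t_k]\\
&\quad+\sum_{I,J:\ |J|\ge2}\pm[t_I,Q_{|J|}(t_J)]
 +\sum_{I,J}\pm[t_I][t_J],
\end{align*}
where $I,J$ are nonempty complementary subsets of $\{1,\dots,k\}$. In
all three cases
\begin{equation}\label{tri}
\partial u\in u^++U+E^2 .
\end{equation}
Let $f$ be the algebra endomorphism of $E$ that fixes $Z\oplus U$ and
sends $u^+$ to $\partial u$. By (\ref{tri}), its linear part $L\to L$
is invertible. Looking at the shortest words of an element, we see
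that $f$ is injective. It also preserves the finite-dimensional
subspaces with a given degree and a given multiset of labels. Hence
$f$ is an automorphism.
\end{proof}

\begin{prop}\label{prop:words}
The cohomology of $E$ is the space of nonempty words in the letters
$[X_i]$. The cohomology of $E/[E,E]$ is the space of such words up to
signed rotation.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:free}, there is an odd derivation $h$ of the algebra
$E$ with $hZ=hU=0$ and $h(\partial u)=u$ for $u\in U$. Since
$\partial Z=0$, the derivation $N=\partial h+h\partial$ is zero on $Z$
and the identity on $U\oplus\partial U$. So it multiplies each word in
the new generators by its number of factors from $U\oplus\partial U$.
Derivations preserve $[E,E]$, so the same holds for cyclic words. In
both complexes the eigenspaces with $N>0$ are acyclic. The kernel of
$N$ consists of the words, or cyclic words, in $Z$, and $\partial$
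vanishes on it.
\end{proof}

\subsection{The classification}
We can now collect the results.

\begin{theorem}\label{thm:graph}
A basis of $H(\Gc)$ is given by the classes of $Q$ and, for $n\ge1$,
of
\begin{align*}
&B_n(X_{\sigma(1)},\dots,X_{\sigma(n)})X_{n+1},&&\sigma\in S_n,\\
&C_n(X_{\sigma(1)},\dots,X_{\sigma(n-1)},X_n),&&\sigma\in S_{n-1}.
\end{align*}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:weight}, $H(\Gc)=\mathbb RQ\oplus H(\Gc_0)$.
Marking the last leg identifies the trees in $\Gc_0$ with $n+1$
incoming legs with the part of $E$ multilinear in $X_1,\dots,X_n$. The
wheels with $n$ legs form the corresponding part of $E/[E,E]$. Now
apply Proposition~\ref{prop:words}, rotating each cyclic word so that
$[X_n]$ comes last.
\end{proof}

\begin{rem}
The other formulations in \cite{MS} follow at once. Write
$\G=\G'\oplus\G''$, where $\G''$ is spanned by the graphs containing
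$\Lambda$ or a white vertex, and $\G'$ by the rest. Both are
subcomplexes. All the cohomology lies in $\G'$, so $\G''$ is acyclic.
So are its direct summands, denoted $\Gc^{(2)}$ and $\Gc^{(4)}$ in
\cite{MS}. In particular, a cocycle with curvature in every term is
exact. On $\G'$ the differential lowers by one the sum of $n-2$ over
the vertices $Q_n$, $n\ge2$. Hence $H(\G)$ is the span of the graphs
made of $Q$ and $Q_2$, modulo the coboundaries of graphs made of $Q$,
$Q_2$ and a single $Q_3$.
\end{rem}

\begin{theorem}[Mosman--Sharapov]
The primitive stable characteristic classes are spanned by $[Q]$ and
the classes of $B_n$ and $C_n$, $n\ge1$, with permuted arguments. As
elements of $H(M,Q)$, the stable characteristic classes do not depend
on the symmetric connection. For a special choice of the connection
there is also a series of scalar classes $[A_m]$, $m$ odd, obtained by
transgression from $\Str\Omega^m$.
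\end{theorem}

\begin{proof}
The first assertion is the image of Theorem~\ref{thm:graph} under
$\phi$. If $\nabla$ changes by a tensor $S$, then $Q_2=L_Q\nabla$
changes by $\delta S$. All stable classes are tensor polynomials in
the classes of $Q$ and $Q_2$, which gives the second assertion.

Since $\partial\Omega=\Omega\Lambda-\Lambda\Omega$, the wheel
$\Str\Omega^m$ is a cocycle. By Theorem~\ref{thm:graph} there is no
cohomology without legs. So $\Str\Omega^m=\partial\Psi_m$, with
$\Psi_m$ unique up to a coboundary. The function $A_m=\phi(\Psi_m)$ is
$\delta$-closed whenever $\Str\Omega^m$ vanishes on $M$. Up to
normalization, this is the $A$-series of \cite{LS,MS}.

A connection for which this happens for all odd $m$ is known
\cite{LMS}; here is a construction. By Batchelor's theorem \cite{Ba},
$M\cong\Pi V$ for a vector bundle $V$ over an ordinary manifold $M_0$.
Take a Levi-Civita connection on $M_0$ and a metric connection on $V$.
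The latter splits $TM$ into the pullbacks of $TM_0$ and $\Pi V$. The
sum $\nabla^0$ of the pulled-back connections has a torsion $\tau$
that takes vertical values and vanishes if either argument is
vertical. So the symmetric connection $\nabla^0-\frac12\tau$ is block
triangular, with the two metric connections on the diagonal. In
orthonormal frames the diagonal blocks of $\Omega$ are skew-symmetric
matrices with even entries, and their odd powers are traceless.
\end{proof}

\subsection{Example}
As in \cite{MS}, nontriviality can be tested on a Lie algebra
$\mathcal L$. Take $M=\Pi\mathcal L$ with the Chevalley--Eilenberg
field $Q$ and the flat connection. Since $Q$ is quadratic, every
$\delta$-coboundary vanishes at the origin. The tensors $B_n$ and
$C_n$ are constant, and up to sign they are
$\mathrm{ad}_{x_1}\cdots\mathrm{ad}_{x_n}$ and its trace. For the
two-dimensional algebra with $\mathrm{ad}_xy=y$ we have
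$\mathrm{ad}_x^ny=y$ and $\operatorname{tr}\mathrm{ad}_x^n=1$. Thus
$B_n$ and $C_n$ represent nonzero classes on this $Q$-manifold for
every $n$.

\begin{thebibliography}{99}

\bibitem{Ba} M.~Batchelor, \textit{The structure of supermanifolds},
Trans. Amer. Math. Soc. \textbf{253} (1979), 329--338.

\bibitem{BW} S.~Brun and T.~Willwacher, \textit{Graph homology
computations}, arXiv:2307.12668.

\bibitem{Do} V.~Dotsenko, \textit{Stable homology of Lie algebras of
derivations and homotopy invariants of wheeled operads},
arXiv:2311.18594.

\bibitem{Fu1} D.~B.~Fuks, \textit{Stable cohomologies of a Lie algebra
of formal vector fields with tensor coefficients}, Funct. Anal. Appl.
\textbf{17} (1983), 295--301.

\bibitem{Fu2} D.~B.~Fuks, \textit{Cohomology of Infinite-Dimensional
Lie Algebras}, Consultants Bureau, New York, 1986.

\bibitem{JM} J.~Jany\v{s}ka and M.~Markl, \textit{Combinatorial
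differential geometry and ideal Bianchi--Ricci identities}, Adv. Geom.
\textbf{11} (2011); arXiv:0809.1158.

\bibitem{Ka} M.~Kapranov, \textit{Rozansky--Witten invariants via
Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem{LMS} S.~L.~Lyakhovich, E.~A.~Mosman and A.~A.~Sharapov,
\textit{Characteristic classes of $Q$-manifolds: classification and
applications}, J. Geom. Phys. \textbf{60} (2010); arXiv:0906.0466.

\bibitem{LS} S.~L.~Lyakhovich and A.~A.~Sharapov,
\textit{Characteristic classes of gauge systems}, Nuclear Phys. B
\textbf{703} (2004); arXiv:hep-th/0407113.

\bibitem{Me} S.~A.~Merkulov, \textit{PROP profile of deformation
quantization and graph complexes with loops and wheels},
arXiv:math/0412257.

\bibitem{MS} E.~Mosman and A.~Sharapov, \textit{All stable
characteristic classes of homological vector fields}, Lett. Math.
Phys. \textbf{94} (2010); arXiv:1003.0542.

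\bibitem{SSX} S.~Seol, M.~Sti\'enon and P.~Xu, \textit{Dg manifolds,
formal exponential maps and homotopy Lie algebras}, Comm. Math. Phys.
\textbf{391} (2022); arXiv:2106.00812.

\bibitem{Su} D.~Sullivan, \textit{Infinitesimal computations in
topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
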